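\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of Well-Posedness\\ for a Mixed Nonlocal-Local Traffic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Colombo, Garavello and Nocita proved that a system of nonlocal
continuity equations coupled with a local conservation law generates a locally
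Lipschitz semigroup. We give a short proof of their theorem, with the same
hypotheses and the same estimates. One contraction on the total density gives
the solution on any time interval. One doubling of variables inequality, taken
at a fixed scale, gives the total variation bound, the stability and the
uniqueness for the local equation.

\medskip
\noindent\textbf{MSC 2020:} 35L65, 35R09, 76A30.
\end{abstract}

\section{Introduction}

Consider a road shared by human-driven vehicles, with density $r=r(t,x)$, and
by $k$ classes of automated vehicles, with densities
$\rho=(\rho^1,\dots,\rho^k)$. Human drivers adjust their speed to the total
density at their own position, as in the LWR model~\cite{LW,Ri}. Automated
vehicles adjust theirs to a weighted average of the total density. With
$\Sigma\rho=\rho^1+\dots+\rho^k$, the model proposed by Colombo, Garavello and
Nocita~\cite{CGN} reads
\begin{equation}\label{eq:sys}
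\begin{cases}
\partial_t\rho^i+\partial_x\Bigl(\rho^i\,
 v^i_{NL}\bigl((\Sigma\rho+r)*\eta^i\bigr)\Bigr)=0, & i=1,\dots,k,\\[2pt]
\partial_t r+\partial_x\bigl(r\,v_L(\Sigma\rho+r)\bigr)=0 .
\end{cases}
\end{equation}
Since $\rho$ is a coefficient in the flux of the last equation, it needs one
more derivative than $r$. The data $\rho_o$ and $r_o$ are therefore taken in
$\BV^1=\{z\in W^{1,1}:\TV(z')<\infty\}$ and $\BV=\{z\in L^1:\TV(z)<\infty\}$
respectively, with norms
\[
\norm{z}_{\BV}=\norm{z}_{L^1}+\TV(z),\qquad
\norm{z}_{\BV^1}=\norm{z}_{L^1}+\norm{z'}_{\BV}.
\]
The main result of~\cite{CGN} is that on these data~\eqref{eq:sys} generates a
semigroup which is locally Lipschitz for the $W^{1,1}\times L^1$ distance.

The proof in~\cite{CGN} freezes $r$ and solves the remaining nonlinear system
by means of~\cite{CGN0}. For $C^2$ data $\rho_o$, it shows that $\rho$ is
smooth enough for the total variation and stability theorems of~\cite{CMR} to
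apply to the last equation. An alternating iteration then converges for a short
time. Continuation in time, extension by density and a separate uniqueness
argument follow. The periodic version~\cite{CGNp} is likewise built on
extensions of~\cite{CGN0} and~\cite{CMR}.

The proof below uses neither~\cite{CGN0} nor~\cite{CMR}, and it works directly
with the general data. It rests on two observations.

First, if the \emph{total} density in the convolution is frozen, the equations
for $\rho$ become linear. Their speeds are controlled by the $L^1$ norm of the
frozen density, and the $L^1$ norms of $\rho$ and $r$ do not grow. Hence one
contraction gives existence and uniqueness on all of $[0,T]$.

Second, we double the variables in the local equation with the weight
$\omega_\eps(h)=\eps^2(\eps+|h|)^{-3}$. Its derivative is bounded by
$3\omega_\eps(h)/(\eps+|h|)$, so Gronwall's lemma applies to the doubled
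integral \emph{for each fixed $\eps$}, with no prior knowledge of the total
variation. The resulting inequality, Lemma~\ref{lem:key}, is used three times.
Comparing a solution with itself gives the total variation bound. Letting
$\eps\to0$ gives the dependence on the datum. Taking $\eps$ equal to the
distance between two coefficients gives the dependence on the coefficient.

These devices have precedents. Doubling of variables is due to
Kru\v zkov~\cite{Kr}, and keeping the scale positive in order to choose it
afterwards is due to Kuznetsov~\cite{Ku}. The closest to Lemma~\ref{lem:key} is
the work of Ben Belgacem and Jabin~\cite{BJ}, from which we take the idea of
applying Gronwall's lemma to an integral doubled with a power weight. They use
the weight $(\eps+|h|)^{-d}$ in $\R^d$ to prove compactness for fluxes
$a(t,x)f(r)$ with $a$ in a Sobolev space. The total variation is recovered from
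a doubled integral also in~\cite[\S~4]{CMR}, and stability for rough
coefficients, given a total variation bound, is studied in~\cite{KR}. Freezing
a nonlocal speed to set up a fixed point is standard, see~\cite{CL,KP}.

Apart from the method of characteristics and basic real analysis, we only use
Kru\v zkov's existence theorem for smooth fluxes, stated as
Theorem~\ref{thm:K}. Section~\ref{sec:main} contains the statements and
Section~\ref{sec:proofs} the proofs.

\section{Main Results}\label{sec:main}

The symbol $\cC(\cdots)$ stands for a positive continuous function that does
not decrease in any of its arguments. Norms of $\R^k$-valued functions are sums
over the components, $\norm{z}_{W^{m,\infty}}=\sum_{j\le m}\|z^{(j)}\|_{L^\infty}$,
and
\[
\norm{(\rho,r)}=\norm{\rho}_{W^{1,1}}+\norm{r}_{L^1},\qquad
\mathcal{D}=\BV^1(\R;\R^k)\times\BV(\R;\R).
\]
The hypotheses of~\cite{CGN} are in force throughout:
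\begin{description}
\item[(vNL)] $v_{NL}\in(C^3\cap W^{3,\infty})(\R;\R^k)$.
\item[(vL)] $v_L\in C^2(\R;\R)$, and for some $V_L,R_L>0$ one has $v_L=V_L$ on
$\mathopen]-\infty,0]$ and $v_L=0$ on $[R_L,+\infty\mathclose[$.
\item[($\boldsymbol\eta$)] $\eta\in(C^3\cap W^{3,\infty})(\R;\R^k)$.
\end{description}
Set $f(p,a)=a\,v_L(p+a)$. Given $\sigma\in C^0([0,T];W^{1,1})$, a
\emph{Kru\v zkov solution} of
\begin{equation}\label{eq:loc}
\partial_t r+\partial_x f(\sigma,r)=0,\qquad r(0)=r_o,
\end{equation}
is a bounded $r\in C^0([0,T];L^1)$ with $r(0)=r_o$ such that, for all $c\in\R$,
\begin{equation}\label{eq:ent}
\partial_t|r-c|+\partial_x\Bigl(\sgn(r-c)\bigl(f(\sigma,r)-f(\sigma,c)\bigr)\Bigr)
+\sgn(r-c)\,\partial_pf(\sigma,c)\,\partial_x\sigma\le0
\end{equation}
in the sense of distributions on $\mathopen]0,T\mathclose[\times\R$. Here
$\sgn 0=0$.

\begin{definition}[{\cite[Definition 2.1]{CGN}}]\label{def:sol}
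A pair $(\rho,r)\in C^0([0,T];W^{1,1}\times L^1)$ with
$(\rho,r)(0)=(\rho_o,r_o)$ is a \emph{solution} of~\eqref{eq:sys} on $[0,T]$ if
the first $k$ equations hold in the sense of distributions and $r$ is a
Kru\v zkov solution of~\eqref{eq:loc} with $\sigma=\Sigma\rho$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.3]{CGN}}]\label{thm:main}
There is exactly one map $\cS\colon\R_+\times\mathcal{D}\to\mathcal{D}$ with the
following properties, where $(\rho(t),r(t))=\cS_t(\rho_o,r_o)$ and $T>0$ is
arbitrary.
\begin{enumerate}[label=\textup{\textbf{($\cS$\arabic*)}},leftmargin=*]
\item\label{S1} $\cS_0=\mathrm{Id}$ and $\cS_t\circ\cS_s=\cS_{t+s}$ for all
$t,s\ge0$.
\item\label{S2} $(\rho,r)$ is a solution of~\eqref{eq:sys} on $[0,T]$.
\item\label{S3} For each $M>0$ there is
$\cC_1=\cC\bigl(\norm{\eta}_{W^{3,\infty}},R_L,\norm{v_L'}_{W^{1,\infty}},
\norm{v_{NL}}_{W^{3,\infty}},M,T\bigr)$ such that, if
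$(\rho_o,r_o),(\hat\rho_o,\hat r_o)\in\mathcal{D}$ and
$\norm{\rho_o}_{\BV^1}$, $\norm{r_o}_{\BV}$, $\norm{\hat\rho_o}_{\BV^1}$,
$\norm{\hat r_o}_{L^1}$ are at most $M$, then for $t,s\in[0,T]$
\begin{align*}
\norm{\cS_t(\rho_o,r_o)-\cS_t(\hat\rho_o,\hat r_o)}
&\le(1+\cC_1t)\norm{(\rho_o-\hat\rho_o,r_o-\hat r_o)},\\
\norm{\cS_t(\rho_o,r_o)-\cS_s(\rho_o,r_o)}&\le\cC_1|t-s|.
\end{align*}
\item\label{S4} There is
$\cC_2=\cC\bigl(\norm{\eta}_{W^{3,\infty}},\norm{v_L'}_{W^{1,\infty}},
\norm{v_{NL}}_{W^{3,\infty}},\norm{\rho_o}_{\BV^1},\norm{r_o}_{\BV},T\bigr)$
such that for $t\in[0,T]$
\[
\norm{\rho(t)}_{L^1}=\norm{\rho_o}_{L^1},\quad
\norm{r(t)}_{L^1}\le\norm{r_o}_{L^1},\quad
\norm{\rho(t)}_{\BV^1}\le\cC_2,\quad \TV(r(t))\le\cC_2 .
\]
\item\label{S5} If all $\rho_o^i\ge0$ and $0\le r_o\le R_L$, then for all
$t\ge0$ one has $\rho^i(t)\ge0$, $0\le r(t)\le R_L$ and
$\norm{r(t)}_{L^1}=\norm{r_o}_{L^1}$.
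\end{enumerate}
\end{theorem}

The same argument gives uniqueness of individual solutions.

\begin{theorem}\label{thm:uniq}
For each datum in $\mathcal{D}$, system~\eqref{eq:sys} has only one solution on
$[0,T]$ in the sense of Definition~\ref{def:sol}.
\end{theorem}

This contains~\cite[Theorem 2.5]{CGN}, where the solutions are also required to
belong to $C^0([0,T];\mathcal{D})$. Both theorems are proved in
\S~\ref{sub:coupled}.

\section{Analytical Proofs}\label{sec:proofs}

We freely use the elementary inequalities, for $z\in\BV$ or $z\in\BV^1$,
\begin{equation}\label{eq:prod}
\norm{z}_{L^\infty}\le\TV(z),\quad
\norm{gz}_{\BV}\le\norm{g}_{W^{1,\infty}}\norm{z}_{\BV},\quad
\norm{(gz)'}_{\BV}\le2\norm{g}_{W^{2,\infty}}\norm{z}_{\BV^1}.
\end{equation}

\begin{lemma}\label{lem:time}
Let $z(t)\in L^1$ be continuous in $t\in[0,T]$ as a distribution. If
$\partial_tz+\partial_xg=0$, with $g$ integrable and $\TV(g(t))\le G$ for all
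$t$, then $\norm{z(t)-z(s)}_{L^1}\le G|t-s|$.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\R)$ with $|\psi|\le1$ we have
$\int(z(t)-z(s))\psi\dd x=\int_s^t\!\int g\,\psi'\dd x\dd\tau\le G|t-s|$.
\end{proof}

For $\eps>0$ let $\omega_\eps(h)=\eps^2(\eps+|h|)^{-3}$. Then
\begin{equation}\label{eq:omega}
\int_\R\omega_\eps\dd h=1,\qquad\int_\R|h|\,\omega_\eps\dd h=\eps,\qquad
|\omega_\eps'(h)|=\frac{3\,\omega_\eps(h)}{\eps+|h|}.
\end{equation}
We use it to define a continuous functional on $L^1\times L^1$:
\[
D_\eps(z,\hat z)=\iint_{\R^2}|z(x)-\hat z(y)|\,\omega_\eps(x-y)\dd x\dd y .
\]

\begin{lemma}\label{lem:D}
For $z,\hat z\in L^1$,
\[
\bigl|D_\eps(z,\hat z)-\norm{z-\hat z}_{L^1}\bigr|\le D_\eps(z,z)\le\eps\TV(z)
\qquad\text{and}\qquad
\TV(z)\le3\sup_{\eps>0}\frac{D_\eps(z,z)}{\eps}.
\]
\end{lemma}

\begin{proof}
The first chain follows from the triangle inequality, from
$\norm{z-z(\cdot-h)}_{L^1}\le|h|\TV(z)$ and from~\eqref{eq:omega}. Next,
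$(z*\omega_\eps)'(x)=\int(z(y)-z(x))\,\omega_\eps'(x-y)\dd y$, so
$\TV(z*\omega_\eps)\le3D_\eps(z,z)/\eps$. Let $\eps\to0$ and use the lower
semicontinuity of $\TV$ in $L^1$.
\end{proof}

\subsection{The Nonlocal Problem}

Once the total density is frozen, each nonlocal equation has the form
\begin{equation}\label{eq:lin}
\partial_tz+\partial_x(vz)=0,\qquad z(0)=z_o .
\end{equation}
Let $\mathcal{V}_Q$ be the set of those $v$ such that $\partial_x^jv$ is
continuous on $[0,T]\times\R$ for $0\le j\le3$ and
$\norm{v(t)}_{W^{3,\infty}}\le Q$ for all $t$.

\begin{lemma}\label{lem:lin}
Let $v\in\mathcal{V}_Q$ and $z_o\in\BV^1$. Then~\eqref{eq:lin} has a unique
distributional solution $z\in C^0([0,T];L^1)$. It has constant $L^1$ norm, it
is nonnegative if $z_o$ is, and with $C=\cC(Q,T)$
\begin{equation}\label{eq:linbd}
\norm{z(t)}_{\BV^1}\le C\norm{z_o}_{\BV^1},\qquad
\norm{z(t)-z(s)}_{W^{1,1}}\le C\norm{z_o}_{\BV^1}|t-s| .
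\end{equation}
If $\hat z$ is the solution for $\hat v\in\mathcal{V}_Q$ and
$\hat z_o\in\BV^1$, then
\begin{equation}\label{eq:linst}
\norm{z(t)-\hat z(t)}_{W^{1,1}}\le(1+Ct)\norm{z_o-\hat z_o}_{W^{1,1}}
+C\norm{z_o}_{\BV^1}\int_0^t\norm{v(s)-\hat v(s)}_{W^{2,\infty}}\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Let $s\mapsto Y_{s,t}(x)$ be the solution of $\dot y=v(s,y)$ that equals $x$ at
time $t$. For $s\le t$ write $Y=Y_{s,t}$ and $U_{t,s}w=(w\circ Y)\,Y'$. As $Y$
is an increasing $C^3$ diffeomorphism of $\R$, $U_{t,s}$ is a positive isometry
of $L^1$. By the method of characteristics, for
$g\in L^1([0,T]\times\R)$ the solutions in $C^0([0,T];L^1)$ of
$\partial_tw+\partial_x(vw)=g$ are exactly the functions
\begin{equation}\label{eq:duh}
w(t)=U_{t,0}w(0)+\int_0^tU_{t,s}\,g(s)\dd s .
\end{equation}
(To derive this formula, test the equation with
$(s,x)\mapsto\psi(Y_{t,s}(x))$, $\psi\in C_c^\infty(\R)$.) So
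$z(t)=U_{t,0}z_o$, and the claims preceding~\eqref{eq:linbd} hold.

We have $Y'=e^\ell$, where
$\ell(x)=-\int_s^t\partial_xv(\tau,Y_{\tau,t}(x))\dd\tau$. Bounding in turn
$\ell$, $Y'$, $\ell'$, $Y''$ and $\ell''$ gives
$\norm{\ell}_{W^{2,\infty}}\le C(t-s)$. By the product rule,
$\TV(U_{t,s}w)\le\|e^\ell\|_{L^\infty}\TV(w)+\norm{\ell'}_{L^\infty}\norm{w}_{L^1}$.
Hence
\begin{equation}\label{eq:U}
\norm{U_{t,s}w}_{\BV}\le\bigl(1+C(t-s)\bigr)\norm{w}_{\BV}.
\end{equation}
The identity $(U_{t,s}w)'=e^\ell\,U_{t,s}(w')+\ell'\,U_{t,s}w$,
with~\eqref{eq:prod} and~\eqref{eq:U}, gives the first bound
in~\eqref{eq:linbd}. The second is Lemma~\ref{lem:time} applied to $z$ and
$\partial_xz$, whose fluxes $vz$ and $\partial_x(vz)$ are controlled
by~\eqref{eq:prod}.

Finally, $w=z-\hat z$ solves $\partial_tw+\partial_x(\hat vw)=g$ with
$g=\partial_x((\hat v-v)z)$, and
$\norm{g(s)}_{\BV}\le2\norm{v(s)-\hat v(s)}_{W^{2,\infty}}\norm{z(s)}_{\BV^1}$.
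Apply~\eqref{eq:duh} and~\eqref{eq:U} with the speed $\hat v$. This
gives~\eqref{eq:linst}, since the $\BV$ and $W^{1,1}$ norms agree on $W^{1,1}$.
\end{proof}

\subsection{The Local Problem}

We study~\eqref{eq:loc} for $\sigma$ in
\[
\mathcal{A}_K=\bigl\{\sigma\in C^0([0,T];W^{1,1}):\
\norm{\sigma(t)}_{\BV^1}\le K\text{ for all }t\bigr\}.
\]
By~\eqref{eq:prod}, $|\sigma|\le K$ and $|\partial_x\sigma|\le K$. If
$|p|\le K$, then $v_L'(p+a)$ and $v_L''(p+a)$ vanish for $|a|\ge R_L+K$. Also
$|v_L|\le R_L\norm{v_L'}_{L^\infty}$. Hence $f$ is Lipschitz on
$[-K,K]\times\R$, with constant $(2R_L+K)\norm{v_L'}_{L^\infty}$ in each
variable.

\begin{lemma}\label{lem:bounds}
Let $\sigma\in\mathcal{A}_K$ and $\kappa=K\norm{v_L'}_{L^\infty}$. Every
Kru\v zkov solution of~\eqref{eq:loc} satisfies
\[
\norm{r(t)}_{L^1}\le\norm{r_o}_{L^1},\qquad
\norm{r(t)}_{L^\infty}\le e^{\kappa t}\norm{r_o}_{L^\infty}.
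\]
If $\sigma\ge0$ and $0\le r_o\le R_L$, then $0\le r\le R_L$ and
$\norm{r(t)}_{L^1}=\norm{r_o}_{L^1}$.
\end{lemma}

\begin{proof}
Taking $|c|>\norm{r}_{L^\infty}$ in~\eqref{eq:ent} shows that $r$
solves~\eqref{eq:loc} in the sense of distributions. In particular
$\int r(t)\dd x$ is constant. For $c\ge0$, add $\pm$ this equation
to~\eqref{eq:ent} written for $\pm c$, and integrate. The flux is bounded by a
multiple of $(\pm r-c)^+$, so it is integrable and drops out:
\[
\int_\R(\pm r(t)-c)^+\dd x\le\int_\R(\pm r_o-c)^+\dd x
+c\int_0^t\!\int_{\{\pm r\ge c\}}
\bigl|v_L'(\sigma\pm c)\,\partial_x\sigma\bigr|\dd x\dd\tau .
\]
The choice $c=0$ gives the $L^1$ bound and the preservation of the sign. If
$\sigma\ge0$, then $v_L'(\sigma+R_L)=0$, and $c=R_L$ shows that $r\le R_L$ is
preserved. Finally, multiply by $m(m-1)c^{m-2}$ with $m\ge2$, integrate over
$c>0$ and sum over the two signs:
\[
\norm{r(t)}_{L^m}^m\le\norm{r_o}_{L^m}^m
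+(m-1)\kappa\int_0^t\norm{r(\tau)}_{L^m}^m\dd\tau .
\]
Apply Gronwall's lemma and let $m\to\infty$.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:key}
Let $r,\hat r$ be Kru\v zkov solutions of~\eqref{eq:loc} with coefficients
$\sigma,\hat\sigma\in\mathcal{A}_K$ and data $r_o,\hat r_o$. Let $H$ be either
$R_L+K$ or a common bound for $|r|$ and $|\hat r|$. Set
$L=(1+H)\norm{v_L'}_{W^{1,\infty}}$ and $\lambda=3L(1+K)^2$. Then, for all
$\eps>0$ and $t\in[0,T]$,
\begin{equation}\label{eq:key}
\eps+D_\eps\bigl(r(t),\hat r(t)\bigr)\le\bigl(\eps+D_\eps(r_o,\hat r_o)\bigr)
\exp\left(\lambda t+\frac\lambda\eps
\int_0^t\norm{\sigma(\tau)-\hat\sigma(\tau)}_{W^{1,1}}\dd\tau\right).
\end{equation}
\end{lemma}

\begin{proof}
The functions $D(t,s)=D_\eps(r(t),\hat r(s))$ and
$\delta(t,s)=\norm{\sigma(t)-\hat\sigma(s)}_{W^{1,1}}$ are continuous on
$[0,T]^2$. Write $\omega=\omega_\eps(x-y)$, $\omega'=\omega_\eps'(x-y)$ and
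\[
(a,p,p')=(r,\sigma,\partial_x\sigma)(t,x),\qquad
(b,q,q')=(\hat r,\hat\sigma,\partial_y\hat\sigma)(s,y).
\]
Let $\varphi\ge0$ be a test function on $\mathopen]0,T\mathclose[^2$. Test the
inequality~\eqref{eq:ent} for $r$, with $c=b$, and the one for $\hat r$, with
$c=a$, against $\varphi(t,s)\,\omega$. This is allowed by density, since
$\omega_\eps\in W^{1,1}$ and all terms under the derivatives
in~\eqref{eq:ent}, as well as the last term, are bounded. Integrate each
inequality in the other two variables. The integrals converge absolutely,
because $r,\hat r,\partial_x\sigma,\partial_y\hat\sigma$ are integrable and $f$
is Lipschitz. Adding, we obtain in the sense of distributions
\[
(\partial_t+\partial_s)D\le
\iint_{\R^2}\sgn(a-b)\,(A\,\omega'+B\,\omega)\dd x\dd y,
\]
where
\[
A=f(p,a)-f(p,b)-f(q,a)+f(q,b),\qquad
B=\partial_pf(q,a)\,q'-\partial_pf(p,b)\,p'.
\]
For either choice of $H$, the derivatives $\partial_pf$, $\partial^2_{pp}f$ and
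$\partial^2_{pa}f$ are bounded by $L$ on the rectangle with sides $[-K,K]$ and
the interval between $a$ and $b$. Therefore
\[
|A|\le L\,|p-q|\,|a-b|,\qquad
|B|\le LK\bigl(|a-b|+|p-q|\bigr)+L\,|p'-q'| .
\]
Now $|p-q|\le K|x-y|+\delta$, so the last identity in~\eqref{eq:omega} gives
\[
|A\,\omega'|\le3L\,(K+\delta/\eps)\,|a-b|\,\omega .
\]
Lemma~\ref{lem:D}, applied to $\sigma(t),\hat\sigma(s)$ and to their
derivatives, gives
\[
\iint_{\R^2}\bigl(|p-q|+|p'-q'|\bigr)\,\omega\dd x\dd y\le\delta+K\eps .
\]
Altogether,
\[
(\partial_t+\partial_s)D\le L\,(4K+3\delta/\eps)\,D+L(1+K)(\delta+K\eps)
\le\lambda\,(1+\delta/\eps)\,(\eps+D).
\]
Take $\varphi(t,s)=\psi(t)\,\zeta_n(t-s)$, with $\psi\ge0$ and $\zeta_n$ a
sequence of mollifiers. By the continuity of $D$ and $\delta$, in the limit
$\frac{\mathrm d}{\mathrm dt}D(t,t)\le\lambda(1+\delta(t,t)/\eps)(\eps+D(t,t))$
in the sense of distributions. Gronwall's lemma gives~\eqref{eq:key}.
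\end{proof}

For existence we start from the following classical result.

\begin{theorem}[Kru\v zkov, {\cite[\S~4, Theorem 5]{Kr}}]\label{thm:K}
Let $F\in C^\infty([0,T]\times\R\times\R)$, and let each of its partial
derivatives of positive order be bounded. For every $r_o\in L^\infty$, the
equation $\partial_tr+\partial_x\bigl(F(t,x,r)\bigr)=0$ has a bounded solution
$r\in C^0([0,T];L^1_{\mathrm{loc}})$ with $r(0)=r_o$ which satisfies, for all
$c\in\R$,
\[
\partial_t|r-c|+\partial_x\Bigl(\sgn(r-c)\bigl(F(t,x,r)-F(t,x,c)\bigr)\Bigr)
+\sgn(r-c)\,\partial_xF(t,x,c)\le0 .
\]
\end{theorem}

\begin{proposition}\label{prop:loc}
For $\sigma\in\mathcal{A}_K$ and $r_o\in\BV$, problem~\eqref{eq:loc} has a
unique Kru\v zkov solution $r$, and
\begin{equation}\label{eq:tv}
\TV(r(t))\le\cC\bigl(\norm{v_L'}_{W^{1,\infty}},K,\TV(r_o),T\bigr).
\end{equation}
Let $\hat r$ be the solution for $\hat\sigma\in\mathcal{A}_K$ and
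$\hat r_o\in\BV$. With
$C=\cC\bigl(R_L,\norm{v_L'}_{W^{1,\infty}},K,\TV(r_o),T\bigr)$,
\begin{align}
\norm{r(t)-r(s)}_{L^1}&\le C\,|t-s|,\label{eq:loctime}\\
\norm{r(t)-\hat r(t)}_{L^1}&\le(1+Ct)\norm{r_o-\hat r_o}_{L^1}
+C\int_0^t\norm{\sigma(\tau)-\hat\sigma(\tau)}_{W^{1,1}}\dd\tau .\label{eq:locst}
\end{align}
\end{proposition}

\begin{proof}
\step{Step 1. Every Kru\v zkov solution satisfies~\eqref{eq:tv}
and~\eqref{eq:loctime}.}
Use Lemma~\ref{lem:key} with $\hat r=r$, $\hat\sigma=\sigma$ and
$H=e^{\kappa T}\TV(r_o)$, which bounds $|r|$ by Lemma~\ref{lem:bounds}.
Together with Lemma~\ref{lem:D}, it gives
$D_\eps(r(t),r(t))\le\eps\,(1+\TV(r_o))\,e^{\lambda t}$ for all $\eps>0$, and
then $\TV(r(t))\le3\,(1+\TV(r_o))\,e^{\lambda t}$. This is~\eqref{eq:tv}. As
$f$ is Lipschitz, $\TV\bigl(f(\sigma(t),r(t))\bigr)\le C$, and
Lemma~\ref{lem:time} gives~\eqref{eq:loctime}.

\step{Step 2. Existence.}
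Extend $\sigma$ as a constant in time on each side of $[0,T]$ and mollify it in
$(t,x)$. This gives $\sigma_n\in\mathcal{A}_K$ converging to $\sigma$ in
$C^0([0,T];W^{1,1})$. Mollify $v_L$ with a kernel supported in $[0,1/n]$. This
gives $v_n$ converging to $v_L$ in $W^{1,\infty}$, which satisfies (vL) with
$R_L+1$ in place of $R_L$, and
$\norm{v_n'}_{W^{1,\infty}}\le\norm{v_L'}_{W^{1,\infty}}$.
Theorem~\ref{thm:K} applies to the flux $a\,v_n(\sigma_n(t,x)+a)$ and gives a
solution $r_n$ with datum $r_o$.

For $c=0$ the entropy inequality reads
$\partial_t|r_n|+\partial_x\bigl(|r_n|\,v_n(\sigma_n+r_n)\bigr)\le0$. Let
$V=\norm{v_L}_{L^\infty}$. Integrating over the trapezoids
$N+V\tau<|x|<N'-V\tau$, $0<\tau<t$, and letting $N'\to\infty$, we get
\[
\int_{|x|>N+Vt}|r_n(t)|\dd x\le\int_{|x|>N}|r_o|\dd x .
\]
So $r_n\in C^0([0,T];L^1)$, with tails that are small uniformly in $n$ and $t$.
Lemma~\ref{lem:bounds} and Step 1 now apply to $r_n$, with constants
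independent of $n$. By the theorems of Helly and Ascoli, a subsequence
converges in $C^0([0,T];L^1)$ and a.e.\ to a bounded function $r$.

The entropy inequality passes to the limit whenever $\{r=c\}$ is a null set,
that is, for all but countably many $c$. For an exceptional $c$, approach it
from above and from below through the other values and average the two limiting
inequalities. The two limits of the sign average to $\sgn(r-c)$,
so~\eqref{eq:ent} holds for this $c$ as well.

\step{Step 3. Stability and uniqueness.}
Let $\Delta$ be the integral in~\eqref{eq:locst}. By Lemma~\ref{lem:key} with
$H=R_L+K$ and by Lemma~\ref{lem:D}, any two Kru\v zkov solutions satisfy, for
all $\eps>0$,
\[
\norm{r(t)-\hat r(t)}_{L^1}\le
\Bigl(\norm{r_o-\hat r_o}_{L^1}+\eps\bigl(1+\TV(r_o)\bigr)\Bigr)
e^{\lambda t+\lambda\Delta/\eps}+\eps\TV(r(t)).
\]
If $\Delta=0$, let $\eps\to0$ to get the bound
$e^{\lambda t}\norm{r_o-\hat r_o}_{L^1}$, which also proves uniqueness. If
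$\Delta>0$ and $\hat r_o=r_o$, take $\eps=\Delta$ to get the bound $C\Delta$.
In general, compare both $r$ and $\hat r$ with the solution that has
coefficient $\hat\sigma$ and datum $r_o$, and add the two bounds.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:uniq}}
\label{sub:coupled}

Fix $T,M>0$ and let $C$ denote constants with the same dependence as $\cC_1$.
The set
\[
\mathcal{X}=\bigl\{u\in C^0([0,T];L^1):\ \norm{u(t)}_{L^1}\le2M
\text{ for all }t\bigr\}
\]
is closed in $C^0([0,T];L^1)$.

\step{Step 1. The frozen system.}
Take $(\rho_o,r_o)\in\mathcal{D}$ with $\norm{\rho_o}_{\BV^1}\le M$ and
$\norm{r_o}_{L^1}\le M$. For $u\in\mathcal{X}$ set $v^i=v_{NL}^i(u*\eta^i)$.
Since $\|w*\eta^i\|_{W^{3,\infty}}\le\norm{w}_{L^1}\|\eta^i\|_{W^{3,\infty}}$
for $w\in L^1$, the chain rule gives a constant
$Q=\cC(\norm{\eta}_{W^{3,\infty}},\norm{v_{NL}}_{W^{3,\infty}},M)$ such that
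\begin{equation}\label{eq:v}
v^i\in\mathcal{V}_Q,\qquad
\|v^i(t)-\hat v^i(t)\|_{W^{2,\infty}}\le Q\norm{u(t)-\hat u(t)}_{L^1},
\end{equation}
where $\hat v^i$ corresponds to $\hat u\in\mathcal{X}$. Let $\rho^i$
solve~\eqref{eq:lin} with speed $v^i$ and datum $\rho_o^i$.
By~\eqref{eq:linbd}, $\norm{\rho(t)}_{\BV^1}\le K=\cC(Q,M,T)$ and
$\Sigma\rho\in\mathcal{A}_K$. Let $r$ solve~\eqref{eq:loc} with
$\sigma=\Sigma\rho$. We call $(\rho,r)$ the pair \emph{generated} by $u$ and
set $\Phi(u)=\Sigma\rho+r$. Neither $L^1$ norm increases, by
Lemmas~\ref{lem:lin} and~\ref{lem:bounds}, so $\Phi$ maps $\mathcal{X}$ into
itself.

\step{Step 2. The estimate.}
Suppose in addition that $\TV(r_o)\le M$. Let $(\hat\rho,\hat r)$ be generated
by $\hat u\in\mathcal{X}$ from a second datum as in Step 1, with no such bound
on $\TV(\hat r_o)$. By~\eqref{eq:linst} and~\eqref{eq:v},
\[
\norm{\rho(t)-\hat\rho(t)}_{W^{1,1}}\le(1+Ct)\norm{\rho_o-\hat\rho_o}_{W^{1,1}}
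+C\int_0^t\norm{u(\tau)-\hat u(\tau)}_{L^1}\dd\tau .
\]
Insert this in~\eqref{eq:locst} and add the two inequalities. The function
$E(t)=\norm{(\rho(t)-\hat\rho(t),r(t)-\hat r(t))}$ then satisfies
\begin{equation}\label{eq:E}
E(t)\le(1+Ct)\,E(0)+C\int_0^t\norm{u(\tau)-\hat u(\tau)}_{L^1}\dd\tau .
\end{equation}

\step{Step 3. Existence and uniqueness.}
Given a datum in $\mathcal{D}$, take any
$M>\norm{\rho_o}_{\BV^1}+\norm{r_o}_{\BV}$. With this one datum, $E(0)=0$ and
$\norm{\Phi(u)(t)-\Phi(\hat u)(t)}_{L^1}\le E(t)$. So~\eqref{eq:E} shows that
$\Phi$ is a contraction of $\mathcal{X}$, with constant $1/2$, for the norm
$\sup_te^{-2Ct}\norm{u(t)}_{L^1}$. Its fixed point generates a solution
of~\eqref{eq:sys} on $[0,T]$, which has values in $\mathcal{D}$
by~\eqref{eq:linbd} and~\eqref{eq:tv}.

Conversely, let $(\rho,r)$ be any solution on $[0,T]$ with this datum. For all
large $M$, its total density $u=\Sigma\rho+r$ lies in $\mathcal{X}$. By the
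uniqueness in Lemma~\ref{lem:lin} and in Proposition~\ref{prop:loc}, $(\rho,r)$
is the pair generated by $u$. Hence $u$ is the fixed point of $\Phi$. This
proves Theorem~\ref{thm:uniq}.

\step{Step 4. The semigroup.}
Since $T$ is arbitrary, Step 3 shows that exactly one map $\cS$
satisfies~\ref{S2}. A time translate of a solution is a solution, so uniqueness
gives~\ref{S1}.

For two data as in~\ref{S3}, the total densities $u,\hat u$ of the two
solutions lie in $\mathcal{X}$, by the $L^1$ bounds, and they generate these
solutions. Since $\norm{u(\tau)-\hat u(\tau)}_{L^1}\le E(\tau)$,
inequality~\eqref{eq:E} and Gronwall's lemma give
\[
E(t)\le(1+Ct)\,e^{Ct}E(0)\le(1+\cC_1t)\,E(0).
\]
The Lipschitz estimate in time follows from~\eqref{eq:linbd}
and~\eqref{eq:loctime}. This proves~\ref{S3}.

Take $M=1+\norm{\rho_o}_{\BV^1}+\norm{r_o}_{\BV}$. Then~\ref{S4} follows from
Lemmas~\ref{lem:lin} and~\ref{lem:bounds} and from~\eqref{eq:tv}; note that
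neither $K$ nor the bound~\eqref{eq:tv} involves $R_L$. Finally, if all
$\rho_o^i\ge0$, then all $\rho^i\ge0$ by Lemma~\ref{lem:lin}. Thus
$\Sigma\rho\ge0$, and Lemma~\ref{lem:bounds} gives the rest of~\ref{S5}. \qed

\end{document}
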